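# How to rank when comparisons are missing: Feedback arc set via scores and random thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The independence number $\alpha$ of a digraph is the largest size of a set of vertices that spans no arc. Minimum feedback arc set has a polynomial-time approximation scheme (PTAS) in tournaments, where $\alpha=1$. In general digraphs it is hard to approximate within any constant. We study the digraphs in between.

- For every fixed $\alpha$, we give a randomized polynomial-time $11$-approximation. The ratio does not depend on $\alpha$. To our knowledge, no constant ratio was known even for $\alpha=2$.
- The algorithm handles weights, so it also aggregates incomplete rankings in which every large set of candidates contains a frequently compared pair.
- We show that the PTAS for tournaments does not extend: approximation within $1.02$ is NP-hard for $\alpha=3$.

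## 1 Introduction

### 1.1 Context.

Given the outcomes of pairwise comparisons, one often wants a ranking that contradicts as few of them as possible. This is the minimum feedback arc set problem (FAS): order the vertices of a digraph so as to minimize the number of backward arcs. Its approximability depends on which pairs have been compared.

### 1.2 Tournaments and general digraphs.

When all pairs have been compared, random pivoting [ACN08] and sorting by number of wins [CFR10] give constant ratios, and Kenyon-Mathieu and Schudy gave a PTAS [KS07]. For general digraphs, the best published ratio is $O(\log n\log\log n)$ [Sey95, ENSS98]. Every constant ratio is hard under the Unique Games Conjecture [GMR08], and a recent preprint shows NP-hardness for the equivalent vertex problem [OAI26].

### 1.3 From tournaments to bounded independence number.

Fradkin and Seymour [FS15] proposed digraphs of bounded independence number as a class to which algorithms for tournaments might extend. On this class, FAS has a subexponential parameterized algorithm [MSSZ18] and a polynomial kernel [LLM+20]. The vertex problem has a $2\alpha$-approximation [GMSS24]. For the arc problem we know of no published ratio better than the general one.

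Two obstacles appear. First, deleting arcs can increase $\alpha$, so one cannot simply keep removing short cycles. Second, non-adjacent groups of vertices can be interleaved freely, so two cheap orderings can be very far apart.

### 1.4 Our results.

We work with *$\alpha$-dense* weighted instances (Definition 2.2). They include all digraphs of independence number at most $\alpha$.

**Theorem 1.** *Algorithm Score-then-Balance is a randomized $11$-approximation for FAS on $\alpha$-dense instances. Its running time is $n^{2^{O(\alpha)}}$.*

For example, suppose that each voter ranks some of the candidates, possibly with ties. Suppose also that among any $\alpha+1$ candidates, some pair is strictly compared by at least a fraction $b$ of the voters. For fixed $\alpha$ and $b$, Theorem 1 approximates the minimum number of disagreements within a factor $11$.

The starting point is an idea of Mathieu and Mauras [MM20]. To aggregate top-lists, they group candidates by score using geometric thresholds drawn at random, and then use a Borda-like rule or a PTAS in each group. A random threshold seldom falls where it does harm, so the loss is a small fraction of the optimum.

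Here the score of a vertex is the weight of its backward arcs in an unknown, slowly changing ordering. A threshold $\beta$ costs a vertex of score $c$ about $\alpha\min(\beta,c^2/\beta)$. This is large only when $\beta$ is close to $c$, so random thresholds absorb the factor $\alpha$. We thus obtain a cheap ordering in which every prefix is described by $O(\log n)$ bits, and dynamic programming finds one at least as good.

We also use exhaustive sampling [AKK99, GGR98] and dynamic programming over a small family of cuts, as in [FP13, MSSZ18]. Our rule for placing a vertex is a relative of sorting by wins [CFR10].

The ratio cannot be brought arbitrarily close to $1$.

**Theorem 2.** *Approximating FAS within $1.02$ is NP-hard in unweighted digraphs whose vertex set is covered by three transitive tournaments, and hence in digraphs of independence number at most $3$.*

### 1.5 Independence number two.

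Theorems 1 and 2 show that, for every fixed $\alpha\ge3$, FAS has a constant-factor approximation and, unless P = NP, no PTAS. We leave open whether a PTAS exists for $\alpha=2$. We have not optimized the constants, and the exponent in Theorem 1 is far too large for practical use.

## 2 Definitions

The vertex set is $[n]$, with $n\ge2$.

**Definition 2.1 (FAS).** An instance gives weights $w(u,v)\in[0,1]$, with $w(v,v)=0$. An *ordering* $\sigma$ assigns distinct *positions* $\sigma_v\in[n]$ to the vertices. The pair $(u,v)$ is *backward* if $\sigma_v<\sigma_u$. The cost $K(\sigma)$ is the total weight of the backward pairs, and $\mathrm{OPT}$ is the minimum cost.

**Definition 2.2 (Dense instance).** For an integer $\alpha\ge1$, an instance is *$\alpha$-dense* if every set of $m$ vertices spans total weight at least $m(m/\alpha-1)/2$.

By Turán's theorem, a digraph of independence number at most $\alpha$ is $\alpha$-dense. For the voters of Section 1.4, let $w(u,v)$ be the fraction who prefer $u$ to $v$. The same theorem shows that this instance is $\lceil\alpha/b\rceil$-dense.

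**Lemma 2.3.** *In an $\alpha$-dense instance, sort a set $W$ by non-decreasing out-weight into $W$. The $i$-th vertex has out-weight at least $(i/\alpha-1)/2$. The same holds for in-weights.*

*Proof.* If the $i$-th out-weight is $d$, the first $i$ vertices span weight at most $id$. ∎

A *time* is an integer $t\in\{0,\dots,n\}$. It separates the positions at most $t$ from the others. A *prefix* of $\sigma$ is a set $\{v:\sigma_v\le t\}$.

**Running example.** Take four transitive tournaments $X_1,Y_1,X_2,Y_2$ of size $B$, with all arcs from $X_1\cup Y_1$ to $X_2\cup Y_2$. Add a vertex $c$ with all arcs $X_i\to c\to Y_i$, for $i=1,2$. The ordering $X_1,c,Y_1,X_2,Y_2$ costs $B$. It is optimal, because there are $B$ arc-disjoint triangles through $c$.

## 3 Scores and random thresholds

Sections 3 and 4 describe a thought experiment that turns an optimal ordering $\sigma^*$ into an ordering $\tau$. The algorithm will share its random choices but will not know $\sigma^*$. Set
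$$k=10^5\alpha,\qquad J=\lceil(\log_2n)/k\rceil .$$

Each vertex $v$ has a *range* $[L_v,R_v]$ of positions and a current position $y_v$ in that range. Several vertices may share a position. The vertex is *open* at time $t$ if $L_v\le t<R_v$.

A vertex is either *active* or *retired*, and it has two *marks*:

- if $v$ is active, $\ell_v=r_v=y_v$;
- if $v$ is retired, $\ell_v=L_v$ and $r_v=R_v$.

**Definition 3.1 (Score).** The score of an active vertex $v$ is
$$\mathrm{Score}_v=\sum_{u:\,\ell_u\ge y_v}w(u,v)+\sum_{u:\,r_u\le y_v}w(v,u).$$

---

**Process Refine**

Initially every vertex is active, with $y_v=\sigma^*_v$ and range $[1,n]$. For $j=J,J-1,\dots,0$, run round $j$:

1. Draw $i$ uniformly from $\{jk,\dots,jk+k-1\}$ and set $\beta=\beta_j=2^i$. Draw three independent samples $S^a,S^b,S^c$, each containing every vertex independently with probability $1/\beta$.
2. Say that an active vertex $v$ is *pulled right* at time $t$ if $\sum_{u\in S^a:\,\ell_u>t}w(u,v)\ge2$. Say that it is *pulled left* at $t$ if $\sum_{u\in S^b:\,r_u\le t}w(v,u)\ge2$.
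3. For each active $v$, let $p_v$ be the first time in $[L_v,R_v)$ at which $v$ is not pulled right. Let $q_v$ be the first time in $[L_v,R_v)$ at which it is pulled left. If there is no such time, use $R_v$.
4. Simultaneously for all active $v$, replace the range by $[\min(p_v,q_v),\max(p_v,q_v)]$ and move $y_v$ to the nearest position in it.
5. Insert the active vertices with $q_v\le p_v$ into the final ordering (Section 4). Then retire all of them.

---

In the running example, suppose that $c$ still has the full range and that $\beta$ is much smaller than its score $B$. Typically, $c$ is pulled left once about $2\beta$ vertices of $Y_1$ have passed, and pulled right until about $2\beta$ vertices of $X_2$ remain. So $c$ retires, after a move that costs about $2\beta$.

Being pulled right holds on an initial interval of times, and being pulled left on a final one. Reversing the positions and transposing $w$ exchanges left and right, and we use this symmetry freely.

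The following notions refer to the state before the moves of a round. An active vertex $v$ is *left-loud* if it is pulled left at time $y_v$. It is *right-loud* if it is pulled right at time $y_v-1$. Define
$$U^+(t)=\{v\text{ active}: y_v\le t,\ v\text{ is not pulled left at }t\},$$
$$U^-(t)=\{v\text{ active}: y_v>t,\ v\text{ is not pulled right at }t\}.$$

**Lemma 3.2.** *In every round:*

1. *A vertex that retires is left-loud or right-loud.*
2. *If $v$ moves left, then it is left-loud, its new position is at least $p_v$, and it is not pulled right at time $p_v$.*
3. *A vertex that moves right across time $t$ is in $U^+(t)$, and one that moves left across $t$ is in $U^-(t)$.*
4. *A vertex that is active and open at $t$ after the round is in $U^+(t)\cup U^-(t)$.*

*Proof.* Active vertices have $L_v<R_v$, by step 5. If $v$ is not loud, then $p_v\le\max(L_v,y_v-1)$ and $q_v\ge\min(R_v,y_v+1)$. Hence $p_v<q_v$, which proves (1).

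If $v$ moves left, its new position is $\max(p_v,q_v)<y_v\le R_v$. This gives (2) and the second half of (3), and the first half is symmetric. In (4) we have $p_v\le t<q_v$, so $v$ is pulled in neither direction at $t$. ∎

Density is used only in the next lemma.

**Lemma 3.3.** *Fix the earlier rounds, the threshold $\beta$ and a time $t$. Let $U$ be $U^+(t)$ or $U^-(t)$. Then $\mathbb E|U|\le21\alpha\beta$, and for every integer $x\ge0$,*
$$\mathbb P\big(|U|\ge(x+1)\alpha\beta\big)\le21e^{-x/4}.$$

*Proof.* Consider $U^+(t)$. Sort the set $W$ of active vertices with $y_v\le t$ as in Lemma 2.3. Let $d$ be the out-weight into $W$ of the $i$-th vertex, and let $Y$ be the part of it that goes to $S^b$. Since $2^{-w}\le1-w/2$ on $[0,1]$, this vertex is in $U$ with probability at most
$$\mathbb P(Y<2)\le4\,\mathbb E[2^{-Y}]\le4e^{-d/(2\beta)}\le4e^{1/4}e^{-i/(4\alpha\beta)}.$$
Summing over $i>m$ gives $\mathbb E(|U|-m)^+\le21\alpha\beta e^{-m/(4\alpha\beta)}$ for every integer $m\ge0$. Take $m=0$ for the mean. For the tail, take $m=x\alpha\beta$ and apply Markov's inequality. ∎

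Call a pair $(u,v)$ of distinct vertices *bad* if $r_v\le\ell_u$ at some moment of the process. Let $D$ be the total weight of the bad pairs, and let $D_v$ be the weight of those containing $v$. Then $\mathrm{Score}_v\le D_v$ whenever $v$ is active, and $\sum_vD_v=2D$.

All our errors will be charged to
$$\Lambda=\sum_j\beta_j\cdot\big(\#\text{left-loud}+\#\text{right-loud vertices in round }j\big).$$
The random thresholds make $\Lambda$ small. The next lemma plays the role of the partition lemma of [MM20].

**Lemma 3.4.** $\mathbb E\Lambda\le(16/k)\,\mathbb ED$.

*Proof.* Fix the rounds before round $j$. They determine the score $c$ of an active vertex $v$.

Suppose that sampled weights, each at most $1$, sum to $Y\ge2$. Then their products over ordered pairs of distinct vertices sum to at least $Y^2-Y\ge2$. For either kind of loudness, this sum of products has expectation at most $c^2/\beta^2$. So, given $\beta$, each kind has probability at most $\min(1,c^2/\beta^2)$.

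The expected contribution of $v$ in round $j$ is therefore at most
$$\frac2k\sum_{i=jk}^{jk+k-1}\min(2^i,c^2/2^i).$$
Now bound $c$ by $D_v$ and sum over rounds, using $\sum_{i\ge0}\min(2^i,D_v^2/2^i)\le4D_v$. Summing over $v$ finishes the proof. ∎

The thresholds are distinct powers of two, so
$$\sum_{i<j}\beta_i<\beta_j. \tag{1}$$

**Lemma 3.5.** $\mathbb ED\le\mathrm{OPT}+108\alpha\,\mathbb E\Lambda$.

*Proof.* The pairs that are bad at the start weigh $\mathrm{OPT}$. Retirement can only decrease $\ell$ and increase $r$, so it creates no bad pair. Thus $(u,v)$ can become bad only in a round where $v$ moves left or $u$ moves right.

Suppose that $v$ moves left, and put $t=p_v$. By Lemma 3.2, $v$ is left-loud, $v\in U^-(t)$, and the new value of $\ell_u$ is at least $t$. There are four cases for the old value of $\ell_u$.

- $\ell_u>t$. Let $A_v$ be the sum of $w(u,v)$ over all such $u$. Set $A_v=0$ if $v$ is pulled right at $p_v$.
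- $\ell_u<t$. Then $u$ moved right across $t-1$, so $u\in U^+(t-1)$.
- $\ell_u=t$, and $u$ is active and not left-loud. Then $u\in U^+(t)$.
- $\ell_u=t$, and $u$ is retired or left-loud. We charge the pair to $u$, noting that $v\in U^-(\ell_u)$.

All these pairs are paid for if each retired vertex $u$ pays $|U^-(\ell_u)|$ and each left-loud vertex $v$ pays
$$A_v+|U^+(p_v-1)|+|U^+(p_v)|+|U^-(y_v)|. \tag{2}$$

Fix the earlier rounds and $\beta$. The event that $v$ is left-loud depends only on $S^b$. The quantities $p_v$, $A_v$ and $U^-(y_v)$ depend only on $S^a$.

To bound $A_v$, scan the vertices $u$ by decreasing $\ell_u$. Stop when the sampled weight $\sum_{u\in S^a} w(u,v)$ reaches $2$ or the list ends. The sampled weight is then at most $3$, so the expected scanned weight is at most $3\beta$ by optional stopping. Hence $\mathbb EA_v\le3\beta$.

Given $S^a$, the two middle terms of (2) are decreasing functions of $S^b$, while being left-loud is an increasing event. By Harris's inequality [Har60], an increasing and a decreasing function of independent variables are non-positively correlated. With Lemma 3.3, the expected payment of $v$ is therefore at most
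$$(3+63\alpha)\beta\cdot\mathbb P(v\text{ is left-loud}).$$
Adding the symmetric payments for moves to the right, loud vertices pay at most $66\alpha\,\mathbb E\Lambda$ in expectation.

A vertex that retires in round $j$ pays at most $42\alpha\beta_i$ in expectation in each later round $i<j$, counting both directions. It was loud in round $j$. By (1), these payments total at most $42\alpha\,\mathbb E\Lambda$. ∎

## 4 Placing vertices by balancing weights

We build $\tau$ by inserting the vertices into a list. Initially the list holds $n^2$ auxiliary *points* $(g,z)\in[n]^2$, in lexicographic order. A position, mark or range endpoint $g$ of a vertex $z$ is represented by the point $(g,z)$.

A *slot* is the place immediately after an item of the list. *Block $g$* consists of the items from $(g,1)$ up to but excluding $(g+1,1)$, together with their slots. The *home slot* of $v$ follows the point $(y_v,v)$. The *admissible* slots of $v$ run from the slot following $(L_v,v)$ to the slot following $(R_v,v)$.

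In step 5 of a round, the retiring vertices are inserted in order of index. Ranges and positions have already been updated, and these vertices still have marks $\ell=r=y$. Let $\lambda=0.49$.

---

**Procedure Balance($v$)**

For each slot $s$, define:

- $a(s)$, the sum of $w(u,v)$ over the $u$ with $\ell_u$ after $s$;
- $b(s)$, the sum of $w(v,u)$ over the $u$ with $r_u$ before $s$;
- $\hat a(s)$ and $\hat b(s)$, the same sums restricted to $u\in S^c$ and multiplied by $\beta$;
- $a^\circ(s)$, the sum of $w(u,v)$ over the $u$ that are already inserted after $s$, or are not yet inserted and have $L_u$ after $s$;
- $b^\circ(s)$, the sum of $w(v,u)$ over the $u$ that are already inserted before $s$, or are not yet inserted and have $R_u$ before $s$.

Put $A=\hat a+\lambda a^\circ$ and $B=\hat b+\lambda b^\circ$. Insert $v$ in the first admissible slot where $A\le B$. If there is none, use the last admissible slot.

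---

After round $0$, the vertices that are still active are inserted in their home slots, in order of index. Deleting the points leaves the ordering $\tau$.

The terms $a^\circ,b^\circ$ make $v$ respect earlier insertions. Their discount $\lambda<1/2$ keeps the errors of successive insertions from compounding.

**Lemma 4.1.** $\mathbb EK(\tau)\le10.5\,\mathrm{OPT}$.

*Proof.* Write $m=a+b$, $\hat m=\hat a+\hat b$ and $f=a^\circ+b^\circ$. Let $m_v$ and $f_v$ be the values of $m$ and $f$ at the slot $s$ where $v$ is inserted. Every backward pair of $\tau$ is counted by the endpoint inserted second, so $K(\tau)\le\sum_vf_v$.

*One insertion.* Let $h$ be the home slot of a retiring vertex $v$. Along the list, $A$ is non-increasing and $B$ is non-decreasing, and $B$ grows by at most $\beta+\lambda\le2\beta$ per item.

If $s$ is before $h$, then $A(s)\le B(s)\le B(h)$. If $s$ is after $h$, the preceding slot $s'$ satisfies $B(s')<A(s')\le A(h)$. In both cases, and also when $s=h$,
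$$\hat m(s)+\lambda f_v\le2\hat m(h)+2\lambda f(h)+2\beta. \tag{3}$$

*Sampling error.* The marks and the set of retiring vertices do not depend on $S^c$. Condition on them. Then $\hat m(h)$ has mean $m(h)$, and $m(h)\le D_v$ because every pair it counts is bad.

Let $\delta=1/49$, so that $2\lambda(1+\delta)=1$. For every slot, $a-(1+\delta)\hat a$ is a partial sum of one fixed sequence of independent terms $w_u(1-(1+\delta)\beta\xi_u)$. Here $w_u=w(u,v)$, and $\xi_u$ indicates whether $u\in S^c$.

For $0\le x\le\delta/2$ we have $1-e^{-(1+\delta)x}\ge x$. Taking $x=\delta w_u/2$ and $\theta=\delta/(2\beta)$ gives
$$\mathbb E\,e^{\theta w_u(1-(1+\delta)\beta\xi_u)}\le e^{x/\beta}(1-x/\beta)\le1 .$$
By the maximal inequality for nonnegative supermartingales, the largest partial sum has expectation at most $1/\theta=98\beta$. The same holds for $b$. Hence $\hat m(s)\ge2\lambda m_v-N_v$, where $N_v\ge0$ has mean at most $196\beta$.

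Substitute this in (3) and sum over $v$. Retiring vertices are loud, so their thresholds sum to at most $\Lambda$. Writing $F_v=f(h)$, we obtain
$$2\lambda\,\mathbb E\sum_vm_v+\lambda\,\mathbb E\sum_vf_v\le4\,\mathbb ED+2\lambda\,\mathbb E\sum_vF_v+198\,\mathbb E\Lambda. \tag{4}$$
The sums include the vertices inserted after round $0$. For those, $m_v\le D_v$ and $f_v=F_v$, so they satisfy the required inequality with no error term.

*Bounding $\sum_v F_v$.* The pairs that $F_v$ counts between $v$ and a vertex not yet inserted are bad. Each such pair is counted for at most one endpoint, so they contribute at most $D$.

Now consider a pair that $F_v$ counts between $v$ and a vertex $u$ inserted earlier. When $u$ was inserted, both marks of $v$ were at its position $y_v$. So $m_u$ counted the same pair, unless the point representing $y_v$ has since moved from one side of $u$ to the other.

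Suppose that $u$ was inserted in block $g$ during round $j$. Such a move crosses time $g-1$ or time $g$. By Lemmas 3.2 and 3.3, at most $84\alpha\beta_i$ vertices do so in expectation in a later round $i$. Each accounts for weight at most $1$. By (1),
$$\mathbb E\sum_vF_v\le\mathbb ED+\mathbb E\sum_um_u+84\alpha\,\mathbb E\Lambda .$$

*Conclusion.* Substituting in (4), the terms in $\sum m_v$ cancel. This leaves
$$\mathbb EK(\tau)\le(4/\lambda+2)\,\mathbb ED+\frac{84\alpha+198}{\lambda}\,\mathbb E\Lambda\le10.17\,\mathbb ED+576\alpha\,\mathbb E\Lambda .$$
Lemma 3.4 gives $\alpha\,\mathbb E\Lambda\le0.00016\,\mathbb ED$. Lemma 3.5 then gives $\mathbb ED\le1.018\,\mathrm{OPT}$, and the claim follows. ∎

## 5 Constant-factor approximation for bounded independence number

It remains to remove the dependence on $\sigma^*$.

**Definition 5.1 (Transcript).** The transcript at time $t$ is a sequence of bits of the form "is $y_u\le t$?". In each round, consider the vertices that are active and open at $t$ when the round starts. The transcript records the bit before the move for those in $S^a$ and for those in $S^b$. It records the bit after the move for those in $S^c$. After round $0$, it records the bit of every vertex that is still active and open at $t$. Vertices are always listed by index.

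---

**Algorithm Score-then-Balance**

**Input:** an $\alpha$-dense instance.

**Step 1, list candidate prefixes.** Draw the thresholds and samples of all rounds. For each $g\in[n]$ and each pair of strings of $Q$ bits, with $Q$ as in Lemma 5.3, run the decoder of Lemma 5.2. If it returns a set $P$ and a list, add to a family $\mathcal F$ the union of $P$ with each initial segment of the list.

**Step 2, find the best ordering.** Compute a shortest path from $\emptyset$ to $[n]$ within $\mathcal F$, where a step from $S$ to $S\cup\{v\}$ costs $\sum_{u\in S}w(v,u)$. The path defines an ordering. If there is no path, take any ordering.

Repeat both steps $n$ times and **output** the best ordering found.

---

**Lemma 5.2.** *Given the instance, the thresholds, the samples, $g$, and the transcripts at times $g-1$ and $g$, one can compute in polynomial time the set of vertices inserted before block $g$ and the ordered list of those inserted in block $g$.*

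*Proof.* We first decode a single time $t$. We maintain the *status* of each vertex, which is one of the following: $R\le t$; $L>t$; open and active; open and retired.

If $u$ is not open, its status tells on which side of $t$ its marks lie. If $u$ is open and retired, then $\ell_u\le t<r_u$. If $u$ is open, active and sampled, we read its side from the transcript. So for each open active vertex $v$, we know whether it is pulled left or right at $t$. This gives its next status:

| Pulled at $t$ | Next status |
|---|---|
| left only | $R_v\le t$ |
| right only | $L_v>t$ |
| neither | open and active |
| both | open and retired |

We also determine whether each vertex ends up in a block at most $t$. If it is not open, its status answers this. If it stays open and active to the end, the transcript does.

Otherwise, $v$ is open when it retires. By monotonicity, it is inserted in a block at most $t$ exactly when $A\le B$ at the last slot of block $t$. The values $\hat a,\hat b$ at that slot are known from the statuses and the transcript. So are $a^\circ,b^\circ$:

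- A vertex that is not open contributes according to its status, whether or not it has been inserted.
- An open vertex contributes only if it was inserted before $v$. We know which open vertices these are, and we know their sides by induction.

Now use both times. At each stage we know whether each range endpoint, and each mark of a sampled vertex, is less than, equal to or greater than $g$. A vertex whose range avoids $g$ makes a known contribution to $A$ and $B$, constant over block $g$.

If the range of a vertex contains $g$, then either the vertex is open at $g-1$ or $g$, or its range is $\{g\}$ and it retires. In both cases we know whether it is active, and we detect the round in which it retires. We can therefore evaluate $A$ and $B$ at every slot of block $g$ and replay, in order, the insertions into that block. The last bits of the two transcripts identify the vertices inserted there after round $0$. ∎

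The decoder ignores unused bits. On strings that are not transcripts it may abort or return anything.

**Lemma 5.3.** *There is an absolute constant $C$ such that, with probability at least $0.99$, every transcript has at most $Q=\lceil C4^k\alpha\log n\rceil$ bits.*

*Proof.* The transcripts at times $0$ and $n$ are empty. Fix another time $t$. Let $h_j$ count the vertices that are active and open at $t$ after round $j$, and set $h_{J+1}=n\le\beta_J$.

By Lemmas 3.2 and 3.3, there is an absolute constant $c>0$ such that $\exp(c\,h_j/(\alpha\beta_j))$ has expectation at most $2$, given the earlier rounds. Multiply over rounds and apply Markov's inequality. With probability at least $1-1/(200n)$,
$$\sum_{j=0}^Jh_j/\beta_j\le(\alpha/c)\ln(200n\cdot2^{J+1})=O(\alpha\log n).$$

Given the earlier rounds and $\beta_j$, the number $n_j$ of bits recorded in round $j$ is a sum of $3h_{j+1}$ independent indicators of mean $1/\beta_j$. So $\exp(n_j-6h_{j+1}/\beta_j)$ has conditional expectation at most $1$. With probability at least $1-1/(200n)$,
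$$\sum_jn_j\le6\sum_jh_{j+1}/\beta_j+\ln(200n).$$

The transcript has $h_0+\sum_jn_j$ bits. Since $\beta_{j+1}\le4^k\beta_j$ and $\beta_0\le2^k$, this is $O(4^k\alpha\log n)$ when both events hold. A union bound over $t$ concludes. ∎

*Proof (Theorem 1).* Consider one repetition, and run the thought experiment with the same random choices. By Lemma 4.1 and Markov's inequality, $K(\tau)\le11\,\mathrm{OPT}$ with probability at least $1/22$. By Lemma 5.3, with probability at least $1/22-0.01>0.03$, all transcripts also have at most $Q$ bits.

In that case $\mathcal F$ contains every prefix of $\tau$, by Lemma 5.2. The length of a path in Step 2 equals the cost of its ordering, so the ordering found costs at most $K(\tau)$. After $n$ repetitions, the failure probability is at most $0.97^n$.

Finally, $|\mathcal F|\le n(n+1)4^Q=n^{2^{O(\alpha)}}$, and the running time is polynomial in this bound and the input size. ∎

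## 6 No PTAS for independence number three

In the running example, $c$ pays $B$ if $X_1$ precedes $Y_1$ or $X_2$ precedes $Y_2$. If both pairs are reversed, it pays $2B$. So $c$ behaves like a clause.

We use Håstad's theorem [Hås01]: for CNF formulas with exactly two literals on distinct variables in each clause, it is NP-hard to satisfy a fraction $21/22+\varepsilon$ of the maximum number of simultaneously satisfiable clauses, for any fixed $\varepsilon>0$.

*Proof (Theorem 2).* Take such a formula with $M\ge15$ clauses, and let $B=M^3$. Let $u^*$ be the minimum number of unsatisfied clauses. A random assignment shows that $u^*\le M/4$.

For each variable $x_i$, create transitive tournaments $X_i$ and $Y_i$ of size $B$. For $i<j$, add all arcs from $X_i\cup Y_i$ to $X_j\cup Y_j$. Create one vertex for each clause, and join these vertices by a transitive tournament. If a clause $c$ contains $x_i$, add all arcs $X_i\to c\to Y_i$. If it contains $\neg x_i$, add all arcs $Y_i\to c\to X_i$.

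The sets $\bigcup_iX_i$, $\bigcup_iY_i$ and the clause vertices induce three transitive tournaments.

*From an assignment to an ordering.* List the sets by increasing $i$, with $X_i$ before $Y_i$ exactly when $x_i$ is true. Put each satisfied clause between the two sets of a true literal, at cost $B$. Put each unsatisfied clause at the front, at cost $2B$. Arcs between clauses cost at most $M^2$. Hence
$$\mathrm{OPT}\le B(M+u^*)+M^2 .$$

*From an ordering to an assignment.* Given an ordering $\sigma$, choose one uniformly random representative from each $X_i$ and each $Y_i$. Give weight $B^2$ to each backward arc between representatives. Give weight $B$ to each backward arc between a representative and a clause. The expected total is at most $K(\sigma)$. By conditional expectations, we find in polynomial time a choice whose total is at most $K(\sigma)$.

Set $x_i$ to true if the representative of $X_i$ precedes that of $Y_i$, and let $u$ be the number of unsatisfied clauses. We claim that $K(\sigma)\ge B(M+u)$.

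If some arc between representatives is backward, the total is at least $B^2\ge2MB$, and the claim holds. Otherwise the representatives appear by increasing index. Consider a clause on variables $i<j$.

- Its out-neighbor among the representatives of $i$ precedes its in-neighbor among those of $j$. So at least one of its arcs is backward.
- If the clause is unsatisfied, then for each of $i$ and $j$ its out-neighbor precedes its in-neighbor. So at least two of its arcs are backward.

This proves the claim.

If $K(\sigma)\le1.02\,\mathrm{OPT}$, then $M+u\le1.02(M+u^*+1/M)$, and so $u\le u^*+0.03M$. Since $M-u^*\ge3M/4$, the assignment satisfies at least $0.96(M-u^*)$ clauses. As $0.96>21/22$, finding such an ordering is NP-hard. ∎
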